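\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Cop}{\mathbf{C}^{\mathbf{op}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\rch}{\mathsf{rch}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\close}{\mathsf{close}}
\newcommand{\cons}{\mathsf{cons}}

\title{The CALF Correctness Theorem in Three Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

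\begin{abstract}
The categorical automata learning framework CALF of van Heerdt, Sammartino,
and Silva rests on a theorem that gives two conditions under which a learner's
hypothesis is isomorphic to its target. Its proof draws on five auxiliary
results and treats initial states, transitions, and outputs one at a time.
We prove the theorem from the definitions by filling in three diagonals.
Regarding every structure map as a dialgebra lets one calculation serve for
all of them and makes the two conditions formally dual. No assumption is
added, and the framework's conformance testing theorem follows directly.
\end{abstract}

\section{Introduction}

Active automata learning builds a model of a system by experimenting with it,
and is widely used in verification~\cite{vaandrager}. Angluin's
algorithm~\cite{angluin87} and its relatives collect their observations in a
table, from which they read off a hypothesis automaton. Any correctness proof
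for such an algorithm has to recognize when this hypothesis has become the
target.

Van Heerdt, Sammartino, and Silva~\cite{calf} settled this question for
automata in a category with a factorization system. Their general correctness
theorem \cite[Section~4.1]{calf} explains the algorithms
$\mathtt{L}^{\star}$~\cite{angluin87} and $\mathtt{ID}$~\cite{angluin81}, both
phases of automaton minimization, and the W-method of conformance
testing~\cite{chow}.

This paper gives a shorter proof of that theorem, with no lemmas and a single
case. The next section describes where the savings come from.

\section{Overview}\label{sec:overview}

We fix the setting, recall the shape of the original argument, and outline
ours. Only elementary category theory is needed.

\paragraph{Notation.}
As in~\cite{calf}, $\C$ is a category with a factorization system $(\E,\M)$.
We use the following axioms. Each morphism is a composite $m\circ e$ with
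$e\in\E$ and $m\in\M$. Morphisms in $\E$ are epic, morphisms in $\M$ are monic,
and both classes contain the isomorphisms. Finally, if $h\circ i=j\circ g$ with
$i\in\E$ and $j\in\M$, then there is a \emph{diagonal} $d$ with $d\circ i=g$
and $j\circ d=h$. We identify an object with the constant functor at that
object.

\paragraph{The Theorem.}
A learner sees the target automaton $Q$ through a map $\sigma\colon S\to Q$
that selects states and a map $\pi\colon Q\to P$ that classifies them. The
hypothesis $H$ lives on the image of $\pi\circ\sigma$. The theorem says that
$H\cong Q$ if $Q$ is observable, $\sigma\in\E$, and the observations are
consistent, or if $Q$ is reachable, $\pi\in\M$, and the observations are
closed. The precise statement is Corollary~\ref{cor:calf}.

\paragraph{The Original Proof.}
Five results prepare the proof in~\cite{calf}: a criterion for $H$ to carry an
algebra structure, a cancellation law for $\M$, a lemma deriving closedness
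from $\sigma\in\E$, a diagram chase showing that a comparison map
$\phi\colon Q\to H$ is an algebra homomorphism, and an isomorphism criterion.
The fourth is applied to each of the three structure maps, in dual form for
the output map. Finality and cancellation then give $\pi\in\M$, after which
the fifth is applied to each structure map. The second half of the theorem is
left as analogous. It is not the formal dual of the first, since reversing
arrows turns algebras into coalgebras.

\paragraph{Three Diagonals.}
We keep the comparison map and the appeal to finality, and replace the rest
using three observations.
\begin{enumerate}
\item All structure maps have the form $LQ\to RQ$, where $L$ preserves $\E$
  and $R$ preserves $\M$. This description is self-dual, so three structure
  maps under two conditions become one map under one condition.
\item The structure on $H$ can be constructed from $\phi$. The equation that
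  defines it shows both that $H$ is the hypothesis and that $\phi$ is a
  homomorphism. The existence criterion, the closedness lemma, and the diagram
  chase are then unnecessary.
\item The inverse of $\phi$ is a diagonal against the observability map. This
  removes the cancellation law, the step $\pi\in\M$, and the second pass
  through the structure maps.
\end{enumerate}
Section~\ref{sec:abstract} contains the definitions,
Section~\ref{sec:correctness} the proof, and Section~\ref{sec:testing} the
application to testing.

\section{Abstract Systems}\label{sec:abstract}

The notions below are those of~\cite{calf}, written so that they do not
distinguish between algebras and coalgebras.

\subsection{Structure Maps as Dialgebras}

\begin{definition}[System]
A \emph{signature} $\Sigma$ is a set of symbols, each with a \emph{type}
$(L,R)$ consisting of endofunctors of $\C$ such that $L$ preserves $\E$ and $R$
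preserves $\M$. A \emph{$\Sigma$-system} is an object $Q$ with a morphism
$f_Q\colon LQ\to RQ$ for every symbol $f$ of type $(L,R)$. A
\emph{homomorphism} is a morphism $h\colon U\to V$ satisfying
$f_V\circ Lh=Rh\circ f_U$ for every $f$.
\end{definition}

If a homomorphism $h$ is invertible in $\C$, composing this equation with
$Rh^{-1}$ and $Lh^{-1}$ shows that $h^{-1}$ is a homomorphism too.

\begin{definition}[Observability and Reachability]
Let $\Gamma\subseteq\Sigma$. A $\Sigma$-system $Q$ is
\emph{$\Gamma$-observable} if there is a final $\Gamma$-system $\Z$ and the
unique $\Gamma$-homomorphism $\obs_Q\colon Q\to\Z$ lies in $\M$. It is
\emph{$\Gamma$-reachable} if there is an initial $\Gamma$-system $\A$ and the
unique $\Gamma$-homomorphism $\rch_Q\colon\A\to Q$ lies in $\E$.
\end{definition}

\begin{example}[Automata]\label{ex:aut}
Section~4 of~\cite{calf} fixes objects $I$ and $Y$ and an $\E$-preserving
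endofunctor $F$. An \emph{automaton} consists of maps $\init_Q\colon I\to Q$,
$\delta_Q\colon FQ\to Q$, and $\out_Q\colon Q\to Y$. These have types
$(I,\Id)$, $(F,\Id)$, and $(\Id,Y)$, which are admissible because constant
functors send every morphism to an identity. Automata and their homomorphisms
are thus the systems and homomorphisms for $\{\init,\delta,\out\}$. An
automaton is \emph{observable} in the sense of~\cite{calf} precisely if it is
$\{\delta,\out\}$-observable, and \emph{reachable} precisely if it is
$\{\init,\delta\}$-reachable.
\end{example}

\subsection{Hypotheses as Solutions of an Equation}

\begin{definition}[Wrapper]
A \emph{wrapper} for a system $Q$ is a pair
$w=(\sigma\colon S\to Q,\ \pi\colon Q\to P)$ of morphisms of $\C$. A
\emph{minimization} of $w$ is a factorization $\pi\circ\sigma=m\circ e$ with
$e\colon S\to H$ in $\E$ and $m\colon H\to P$ in $\M$. For $f$ of type $(L,R)$
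we put
\[
  \xi^w_f=R\pi\circ f_Q\circ L\sigma\colon LS\to RP,
\]
and drop the superscript when there is only one wrapper.
\end{definition}

\begin{definition}[Closedness, Consistency, and Hypothesis]\label{def:hyp}
Fix a wrapper $w$ and a minimization $(e,m)$. Then $w$ is \emph{$f$-closed} if
$\xi_f=Rm\circ\close_f$ for some $\close_f\colon LS\to RH$, and
\emph{$f$-consistent} if $\xi_f=\cons_f\circ Le$ for some
$\cons_f\colon LH\to RP$. It is \emph{closed}, or \emph{consistent}, if it is
so for every symbol. A \emph{hypothesis} is a system on $H$ such that for
every $f$,
\begin{equation}\label{eq:hyp}
  Rm\circ f_H\circ Le=\xi_f .
\end{equation}
\end{definition}

Since $Rm$ is monic and $Le$ is epic, there is at most one hypothesis on $H$.
If there is one, then~\eqref{eq:hyp} exhibits $w$ as closed and consistent.

\begin{example}\label{ex:wrap}
For automata, Definition~\ref{def:hyp} reads as follows.
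\[
\begin{array}{c|c|c|c|c}
f & \xi_f & f\text{-closed} & f\text{-consistent}
  & \text{equation~\eqref{eq:hyp}}\\ \hline
\init & \pi\circ\init_Q & \xi_f=m\circ\close_f & \text{always}
  & m\circ\init_H=\xi_f\\
\delta & \pi\circ\delta_Q\circ F\sigma & \xi_f=m\circ\close_f
  & \xi_f=\cons_f\circ Fe & m\circ\delta_H\circ Fe=\xi_f\\
\out & \out_Q\circ\sigma & \text{always} & \xi_f=\cons_f\circ e
  & \out_H\circ e=\xi_f
\end{array}
\]
These are the closedness and consistency conditions of
\cite[Section~3.2]{calf}, and the last column lists the equations that
determine the hypothesis automaton there.
\end{example}

\subsection{Duality}\label{sec:duality}

The category $\Cop$ has the factorization system $(\M,\E)$. A structure map of
type $(L,R)$ in $\C$ has the admissible type $(R,L)$ in $\Cop$. Systems
therefore remain systems, homomorphisms change direction, and
$\Gamma$-reachability and $\Gamma$-observability are exchanged. A wrapper
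$(\sigma,\pi)$ with minimization $(e,m)$ becomes the wrapper $(\pi,\sigma)$
with minimization $(m,e)$. The morphisms $\xi_f$ and equation~\eqref{eq:hyp}
stay the same, while closedness and consistency are exchanged.

\section{The Correctness Theorem}\label{sec:correctness}

\begin{theorem}\label{thm:main}
Let $w=(\sigma,\pi)$ be a wrapper for a $\Sigma$-system $Q$, with any
minimization $(e\colon S\to H,\ m\colon H\to P)$, and let
$\Gamma\subseteq\Sigma$. Suppose that
\begin{enumerate}
\item $Q$ is $\Gamma$-observable, $\sigma\in\E$, and $w$ is consistent; or
\item $Q$ is $\Gamma$-reachable, $\pi\in\M$, and $w$ is closed.
\end{enumerate}
Then the hypothesis on $H$ exists and is isomorphic to $Q$ as a
$\Sigma$-system.
\end{theorem}

\begin{proof}
Condition~2 is condition~1 in $\Cop$, so assume condition~1. We fill in the
following squares from left to right. Each has its top edge in $\E$ and its
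bottom edge in $\M$.
\[
\begin{tikzcd}[row sep=1cm,column sep=1.1cm]
S \ar[two heads]{r}{\sigma} \ar{d}[swap]{e}
  & Q \ar{d}{\pi} \ar[dashed]{dl}[swap]{\phi}\\
H \ar[tail]{r}[swap]{m} & P
\end{tikzcd}
\qquad
\begin{tikzcd}[row sep=1cm,column sep=1.1cm]
LS \ar[two heads]{r}{Le} \ar{d}[swap]{R\phi\,\circ\,f_Q\,\circ\,L\sigma}
  & LH \ar{d}{\cons_f} \ar[dashed]{dl}[swap]{f_H}\\
RH \ar[tail]{r}[swap]{Rm} & RP
\end{tikzcd}
\qquad
\begin{tikzcd}[row sep=1cm,column sep=1.1cm]
S \ar[two heads]{r}{e} \ar{d}[swap]{\sigma}
  & H \ar{d}{\obs_H} \ar[dashed]{dl}[swap]{\psi}\\
Q \ar[tail]{r}[swap]{\obs_Q} & \Z
\end{tikzcd}
\]
The first commutes by the definition of a minimization, and gives $\phi$ with
$\phi\circ\sigma=e$ and $m\circ\phi=\pi$.

For each symbol $f$, both paths around the second square equal $\xi_f$. Its
diagonal satisfies
\begin{equation}\label{eq:key}
  f_H\circ Le=R\phi\circ f_Q\circ L\sigma .
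\end{equation}
Composing~\eqref{eq:key} with $Rm$ gives~\eqref{eq:hyp}, so the maps $f_H$ form
the hypothesis. Substituting $e=\phi\circ\sigma$ in~\eqref{eq:key} and
cancelling the epi $L\sigma$ gives $f_H\circ L\phi=R\phi\circ f_Q$, so $\phi$
is a homomorphism.

By finality $\obs_H\circ\phi=\obs_Q$, so the third square commutes and gives
$\psi$ with $\psi\circ e=\sigma$. Now $\psi\circ\phi\circ\sigma=\sigma$ and
$\phi\circ\psi\circ e=e$. As $\sigma$ and $e$ are epic, $\psi$ is inverse to
the homomorphism $\phi$.
\end{proof}

The correctness theorem of~\cite{calf} is the instance for automata.

\begin{corollary}[van Heerdt, Sammartino, and Silva]\label{cor:calf}
Let $w=(\sigma,\pi)$ be a wrapper for an automaton $Q$. Suppose that
\begin{enumerate}
\item $Q$ is observable, $\sigma\in\E$, and $w$ is $\delta$-consistent and
  $\out$-consistent; or
\item $Q$ is reachable, $\pi\in\M$, and $w$ is $\delta$-closed and
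  $\init$-closed.
\end{enumerate}
Then the hypothesis automaton of $w$ exists and is isomorphic to $Q$.
\end{corollary}

\begin{proof}
Every wrapper is $\init$-consistent and $\out$-closed
(Example~\ref{ex:wrap}). Apply Theorem~\ref{thm:main} with
$\Gamma=\{\delta,\out\}$ or $\Gamma=\{\init,\delta\}$, respectively.
\end{proof}

Coalgebraic transitions are covered as well. For instance, the transitions
$Q\to Q^A$ of a linear weighted automaton have type $(\Id,(-)^A)$ in the
category of vector spaces, and $(-)^A$ preserves injections.
Theorem~\ref{thm:main} applies to them directly, whereas the appendix
of~\cite{calf} passes to the opposite category.

\section{Conformance Testing}\label{sec:testing}

The testing theorem of \cite[Section~6]{calf} compares a known automaton $U$
with an unknown one $V$. It follows quickly because Theorem~\ref{thm:main}
accepts any minimization, so that $U$ itself can serve as the hypothesis
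for~$V$.

Assume that an initial $\{\init,\delta\}$-system $\A$ and a final
$\{\delta,\out\}$-system $\Z$ exist, and fix $\alpha\colon S\to\A$ and
$\omega\colon\Z\to P$. Each automaton $X$ then has the wrapper
$w_X=(\sigma_X,\pi_X)$ with $\sigma_X=\rch_X\circ\alpha$ and
$\pi_X=\omega\circ\obs_X$.

\begin{corollary}[van Heerdt, Sammartino, and Silva]
Let $\sigma_U\in\E$ and $\pi_U\in\M$. Suppose that $V$ is observable with
$\sigma_V\in\E$, or reachable with $\pi_V\in\M$. Then $U\cong V$ if and only if
\begin{equation}\label{eq:tests}
  \pi_U\circ\sigma_U=\pi_V\circ\sigma_V
  \qquad\text{and}\qquad
  \xi^{w_U}_f=\xi^{w_V}_f\quad\text{for } f\in\{\init,\delta,\out\}.
\end{equation}
\end{corollary}

\begin{proof}
Assume~\eqref{eq:tests}. The first equation makes $(\sigma_U,\pi_U)$ a
minimization of $w_V$, and the others are~\eqref{eq:hyp} for this
minimization. Hence $U$ is the hypothesis of $w_V$, and in particular $w_V$ is
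closed and consistent. Theorem~\ref{thm:main} gives $U\cong V$.

Conversely, an isomorphism $h\colon U\to V$ satisfies
$h\circ\sigma_U=\sigma_V$ by initiality and $\pi_V\circ h=\pi_U$ by finality.
Thus $\pi_V\circ\sigma_V=\pi_U\circ\sigma_U$, and
\[
  \xi^{w_V}_f
  =R\pi_V\circ f_V\circ Lh\circ L\sigma_U
  =R\pi_V\circ Rh\circ f_U\circ L\sigma_U
  =\xi^{w_U}_f. \qedhere
\]
\end{proof}

\section{Conclusion}

The correctness theorem of CALF needs three diagonals: one to compare the
target with the hypothesis, one to carry the structure across, and one to
invert the comparison. The same argument covers both halves of the theorem and
any mixture of algebraic and coalgebraic structure.

\paragraph{Related Work.}
The closest work is~\cite{calf}, which builds on Jacobs and
Silva~\cite{jacobs}. Both corollaries above are results of that paper, and the
wrappers, the maps $\phi$ and $\psi$, and the equation
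$\obs_H\circ\phi=\obs_Q$ all appear there. Our contribution is the shorter
route described in Section~\ref{sec:overview}.

The tools on that route are classical. Dialgebras go back to Lambek's
subequalizers~\cite{lambek} and to Hagino~\cite{hagino}. Our second square is a
variant of the standard argument that lifts a factorization system to algebras
or coalgebras; that result is recalled in \cite[Section~2]{urbat}. The duality
between reachability and observability was treated categorically by Arbib and
Manes~\cite{arbib}. Colcombet, Petri\c{s}an, and Stabile~\cite{colcombet}
already exploit self-duality in learning, for word automata presented as
functors.

Later work has mainly pursued generic algorithms. Van Heerdt et
al.~\cite{trees} extend CALF with counterexamples and a learning algorithm that
covers tree automata, and Urbat and Schr\"oder~\cite{urbat} give an algorithm
for functors with a right adjoint. Kocsis and Rot~\cite{kocsis} and Kocsis et
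al.~\cite{effectful} prove completeness of generalized W-methods in monoidal
closed categories, where the conclusion is language equivalence. We know of no
shorter proof of Corollary~\ref{cor:calf}. The framework is also developed in
van Heerdt's theses~\cite{msc,phd}, whose texts we have not been able to
compare with ours.

\paragraph{Future Work.}
Like the original theorem, Theorem~\ref{thm:main} recognizes a correct
hypothesis and does not say how to reach one. It remains to be seen whether the
termination arguments for generic learning algorithms can also be shortened by
working with dialgebras.

\end{document}
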